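\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsfonts}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\Mzero}[1]{M_{0,#1}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Universality of osculating Schubert problems]{Schubert problems with respect to osculating flags are universal}
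\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Intersect Schubert varieties with respect to the flags which osculate the rational normal curve at $r$ distinct points. In a Grassmannian the result is Cohen-Macaulay and flat over $\Mzero{r}$, and its finite fibers over real points are reduced and real. Scattered examples show that this good behavior does not extend to other flag varieties.

We determine which schemes occur there. Every projective scheme over $\QQ$ is isomorphic to an intersection of three Schubert varieties in a two-step flag variety, taken with respect to the osculating flags at $0$, $1$ and $\infty$. With five steps and $r$ points, one obtains every projective scheme over $\Mzero{r}$ which is defined over $\QQ$. In particular, every finite cover of $\Mzero{r}$ is a component of a family of Schubert intersections. We also show that every number field is the solution scheme of a transverse problem with three osculating flags.
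\end{abstract}

\maketitle

\section{Introduction and Summary of Results}

Suppose that we look for a vector space $V$ of polynomials in one variable, and prescribe the orders to which its members must vanish at $0$, $1$ and $\infty$. This problem has no continuous parameters, since three points of $\PP^1$ have no moduli. Even so, it behaves very well. Its solutions form a scheme of the expected dimension, and if there are finitely many then all of them are simple and real. This paper concerns the same problem for a nested pair $V_1 \subset V_2$. We will see that its solutions can form any projective scheme over $\QQ$.

To state this in general, let $P$ be the space of polynomials in $x$ of degree at most $n$. For $z \in \PP^1$, filtering $P$ by order of vanishing at $z$ gives a flag $F(z)$. It is the osculating flag to the rational normal curve $z \mapsto (x-z)^n$. Let $\Fl$ be a variety of partial flags $V_1 \subset \cdots \subset V_{\ell}$ in $P$; we say that $\Fl$ has $\ell$ \newword{steps}. For a Schubert condition $\bA$ on $\Fl$, let $\Omega(\bA,z)$ be the corresponding Schubert variety with respect to $F(z)$. We write points of $\Mzero{r}$ as $(z_1,\ldots,z_r)$ with $(z_1,z_2,z_3)=(0,1,\infty)$. Given Schubert conditions $\bA^1,\ldots,\bA^r$, let
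\[ \cS(\bA^{\bullet}) \subset \Mzero{r} \times \Fl \]
be the closed subscheme defined by imposing $\Omega(\bA^i,z_i)$ for each $i$. All of these schemes are defined over $\QQ$.

When $\ell=1$, much is known. Eisenbud and Harris~\cite{EH} proved that every fiber of $\cS(\bA^{\bullet})$ has the expected dimension, so the family is flat and Cohen-Macaulay. When that dimension is zero, Mukhin, Tarasov and Varchenko~\cite{MTV} proved that the fibers over real points are reduced and consist of real points; this had been conjectured by B.~and M.~Shapiro. Speyer~\cite{Speyer} extended the family, with all of these properties, over $\overline{M}_{0,r}$.

For $\ell \geq 2$, Sottile~\cite{Sottile} found that the Shapiro conjecture is false. Ruffo, Sivan, Soprunova and Sottile~\cite{RSSS} studied this failure by computer, proposed a restricted class of problems for which reality should hold, and found that even the dimension statement can fail. Speyer raises the question of what happens beyond Grassmannians at the end of~\cite[Section 3]{Speyer}, and in~\cite[Section 4.1]{Speyer} he computes examples over $\Mzero{4}$ which turn out to be hyperelliptic curves. Our results say exactly which schemes can appear.

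\begin{theorem} \label{thm two step}
Let $\cX$ be a nonempty projective scheme over $\QQ$. There are a two-step flag variety $\Fl$ and Schubert conditions $\bA^1$, $\bA^2$, $\bA^3$ on $\Fl$ such that
\[ \cX \cong \Omega(\bA^1,0) \cap \Omega(\bA^2,1) \cap \Omega(\bA^3,\infty) \]
as schemes over $\QQ$.
\end{theorem}

The number of steps cannot be lowered: by the results just quoted, neither $\Spec \QQ(\sqrt{-1})$ nor $\Spec \QQ[t]/(t^2)$ occurs in a Grassmannian. The number of flags cannot be lowered either, since two osculating flags give Richardson varieties. We deduce a characterization in the spirit of Belyi's theorem~\cite{Belyi}, valid in all dimensions.

\begin{cor} \label{cor Belyi}
A connected complex projective scheme can be defined over $\overline{\QQ}$ if and only if it is isomorphic to a connected component of some $\Omega(\bA^1,0) \cap \Omega(\bA^2,1) \cap \Omega(\bA^3,\infty)$ in a complex two-step flag variety.
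\end{cor}

Indeed, a scheme defined over a number field may be regarded as a scheme over $\QQ$, whose complexification is the disjoint union of the conjugates of the original. The converse is clear.

With more marked points, we obtain all families.

\begin{theorem} \label{thm families}
Let $r \geq 3$ and let $\cX \to \Mzero{r}$ be a projective morphism of $\QQ$-schemes, with $\cX$ nonempty. There are a five-step flag variety and Schubert conditions $\bA^1,\ldots,\bA^r$ on it such that $\cX \cong \cS(\bA^{\bullet})$ as schemes over $\Mzero{r}$.
\end{theorem}

The isomorphism holds over the whole of $\Mzero{r}$. A finite unbranched cover of $\Mzero{r}(\CC)$ is algebraic and is defined over a number field, so we get the following.

\begin{cor} \label{cor covers}
Every connected finite covering space of $\Mzero{r}(\CC)$ is a component of some $\cS(\bA^{\bullet})(\CC)$, where $\cS(\bA^{\bullet})$ is finite and \'etale over $\Mzero{r}$. For $r=4$, this realizes every dessin d'enfant.
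\end{cor}

The intersections in Theorem~\ref{thm two step} usually have larger dimension than expected. This is unavoidable, since a proper intersection of Schubert varieties is Cohen-Macaulay. However, the arithmetic is already unrestricted for ordinary enumerative problems.

\begin{theorem} \label{thm fields}
Let $\mathbb{K}$ be a number field. There are three Schubert conditions on a five-step flag variety $\Fl$, with codimensions summing to $\dim \Fl$, such that $\Omega(\bA^1,0) \cap \Omega(\bA^2,1) \cap \Omega(\bA^3,\infty)$ is transverse and isomorphic to $\Spec \mathbb{K}$. Thus $\mathrm{Gal}(\overline{\QQ}/\QQ)$ acts faithfully on the solutions of such problems.
\end{theorem}

Theorem~\ref{thm two step} is an instance of Murphy's law in the sense of Vakil~\cite{Vakil}. The closest earlier results are those of Billey and Vakil~\cite{BV} on configurations of flags, and Reineke's theorem~\cite{Reineke} that every projective variety is a quiver Grassmannian. We borrow Reineke's first step, which presents $\cX$ by a rank condition on a list of matrices. In those works the linear algebra data may be chosen at will. Here the flags are given to us, and we may only choose finite sets of integers. The main work is to encode arbitrary matrices in such sets.

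To do this, we think of $x^a$ as the functional ``evaluate at $a$'' on polynomials in a second variable $t$. This is the point of view of the bispectral duality in~\cite{MTVbi}. Conditions at $0$ and $\infty$ then control which integers $a$ are used, and conditions at $1$ control degrees in $t$. The matrices which arise have entries that are polynomials in the first few symmetric functions of the chosen sets of integers. We first choose real numbers in place of integers, using the multiple orthogonal polynomials of Angelesco~\cite{Angelesco}. We then rescale and correct the result to an exact integer solution, using the solution of the Hilbert-Kamke problem. The resulting $n$ is very large, and we do not estimate it.

The encoding is carried out in Sections~\ref{sec integers} and~\ref{sec matrices}. Theorem~\ref{thm two step} is proved in Section~\ref{sec two step}, and Theorems~\ref{thm families} and~\ref{thm fields} in Section~\ref{sec families}. We do not know whether two steps suffice in the latter two theorems.

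\section{Notation and background} \label{sec notation}

Except where real numbers are under discussion, $[a,b]$ and $[a,b)$ denote intervals of integers. The \newword{hull} of a finite set of integers is the smallest interval containing it.

Let $F^j(z) \subset P$ consist of the polynomials which vanish to order at least $j$ at $z$; for $z=\infty$, this means degree at most $n-j$. Let $A \subset [0,n]$, and let $V \subset P$ have dimension $|A|$. We say that $V$ \newword{obeys $A$ at $z$} if
\begin{equation} \label{eq Schubert}
\rank \left( V \to P/F^j(z) \right) \leq \# \{ a \in A : a<j \} \quad \mbox{for all } j .
\end{equation}
A \newword{Schubert condition} on $\Fl$ is a chain $\bA = (A_1 \subset \cdots \subset A_{\ell})$ with $|A_{\nu}| = \dim V_{\nu}$. The subscheme $\Omega(\bA,z)$ is defined by requiring each $V_{\nu}$ to obey $A_{\nu}$ at $z$, where a bound on rank means the vanishing of minors. These equations define the usual reduced Schubert variety~\cite{Fulton}. Its codimension is the number of pairs $a>b$ in $[0,n]$ such that some $A_{\nu}$ contains $a$ but not $b$.

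We will identify closed subschemes by computing their points over an arbitrary local $\QQ$-algebra $R$. A subspace then means a direct summand of $P \otimes R$, a \newword{line} is a summand of rank one, and a vector is \newword{unimodular} if it spans a line. Bounds on rank are unaffected by invertible row and column operations. A block triangular matrix whose diagonal blocks are an invertible $a \times a$ matrix and a matrix $N$ has rank at most $a+\rho$ if and only if $N$ has rank at most $\rho$. For $I \subset [0,n]$, we write $R^I$ for the span of the $x^a$ with $a \in I$, and say that its elements are \newword{supported on $I$}.

\begin{lemma} \label{runs}
Write $A$ as a disjoint union of intervals. If~\eqref{eq Schubert} holds whenever $j$ is the left endpoint of one of these intervals, then it holds for all $j$.
\end{lemma}

\begin{proof}
A rank bound $\rho$ at $j$ implies the bound $\rho$ at $j-1$ and the bound $\rho+1$ at $j+1$. For $j > \max A$ there is nothing to prove.
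\end{proof}

The conditions at $0$ and $\infty$ will be specified together. Let $\cJ$ be a collection of intervals in $[0,n]$, with distinct left endpoints and distinct right endpoints. We say that $V$ is \newword{of type $\cJ$} if it obeys $\{ \min J : J \in \cJ \}$ at $0$ and $\{ n-\max J : J \in \cJ \}$ at $\infty$.

\begin{lemma} \label{splitting}
If $V$ has a basis $(u_J)_{J \in \cJ}$ with $u_J$ supported on $J$, then $V$ is of type $\cJ$.

Conversely, let $V$ be of type $\cJ$, and partition $[0,n]$ into intervals $I$ so that each $J \in \cJ$ is contained in one of them. Then $V = \bigoplus_I (V \cap R^I)$, and the rank of $V \cap R^I$ is the number of $J$ contained in $I$.
\end{lemma}

\begin{proof}
Being of type $\cJ$ means that, for each $j$, the projections of $V$ to $R^{[0,j)}$ and $R^{[j,n]}$ have ranks at most $\#\{J : \min J<j\}$ and $\#\{J : \max J \geq j\}$. The first claim follows at once.

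If $j$ is the left endpoint of some $I$, these two bounds sum to the rank of $V$. So both are attained over the residue field of $R$. Hence the kernels of the two projections are summands of $V$, and they are complementary. It follows that $V$ is stable under projection to each $R^I$, and the ranks are found by subtraction.
\end{proof}

For the condition at $1$, we pair $P$ with $\QQ[t]$ by
\[ \langle x^a, f \rangle = f(a). \]
Thus $\langle u,f \rangle$ is the value at $x=1$ of $f(x \frac{d}{dx}) u$. Therefore $F^j(1)$ is the annihilator of $\QQ[t]_{<j}$, the polynomials of degree less than $j$. We write $\rk_j V$ for the rank of the pairing between $V$ and $\QQ[t]_{<j}$; this is the left side of~\eqref{eq Schubert} for $z=1$. With $\Delta f(t) = f(t+1)-f(t)$, we have
\begin{equation} \label{eq adjoint}
\langle (x-1) u, f \rangle = \langle u, \Delta f \rangle .
\end{equation}

Next, we put $\cX$ in determinantal form. When $\dim T=1$, the maps $Y_i$ below impose no condition, and this is the presentation used in~\cite{Reineke}. Projective spaces parametrize lines.

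\begin{lemma} \label{determinantal}
Let $T$ and $T'$ be finite dimensional $\QQ$-vector spaces, and let $\cZ$ be a nonempty closed subscheme of $\PP(T) \times \PP(T')$. There are linear maps $X_i : \QQ^g \to \QQ^e$ and $Y_i : \QQ^g \to T$, for $1 \leq i \leq k$, such that $\cZ$ is isomorphic over $\PP(T)$ to
\[ \left\{ (u,v) \in \PP(T) \times \PP^{g-1} \ : \ Y_i v \in \mathrm{Span}(u) \mbox{ for all } i, \ \ \rank (X_1 v, \ldots, X_k v) \leq 1 \right\} . \]
\end{lemma}

\begin{proof}
Put $W = T \otimes T'$. The Segre image of $\cZ$ in $\PP(W)$ is cut out by forms of a single degree $c \geq 2$. Identify $\QQ^g$ with the space of symmetric tensors in $W^{\otimes c}$ which are killed by these forms. Let the $X_i$ be the contractions $W^{\otimes c} \to W$ against a basis of the dual of the last $c-1$ factors. Similarly, let the $Y_i$ be the contractions onto the first factor $T$. Add zero maps so that the two lists have the same length.

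If $v$ is unimodular and $\rank (X_1 v,\ldots,X_k v) \leq 1$, then $v \in w \otimes W^{\otimes (c-1)}$ for some unimodular $w$. By symmetry, $v$ is a unit multiple of $w^{\otimes c}$. So the rank condition cuts out the Veronese image of $\cZ$. There we have $w = u' \otimes u''$, and the $Y_i v$ generate the line spanned by $u'$. The remaining condition says that $u$ spans this line.
\end{proof}

We may clear denominators, so we will assume that the $X_i$ and $Y_i$ are integer matrices, and that $k \geq 2$.

Finally, we recall the asymptotic formula in the Hilbert-Kamke problem. We write $\pi_j$ and $h_j$ for the power sums and the complete homogeneous symmetric functions. For $a \in \ZZ^D$, let $N_s(a)$ be the number of $s$-tuples of nonnegative integers with $\pi_j = a_j$ for $1 \leq j \leq D$. For large $s$ the following result is classical~\cite{Arkhipov}. We quote it from~\cite[Theorem 1.1]{Wooley} and the formulas and remarks surrounding that theorem.

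\begin{theorem} \label{HK}
Let $D \geq 3$ and $s \geq D(D+1)$, and put $U = \max_j a_j^{1/j}$. As $a_1,\ldots,a_D \to \infty$,
\[ N_s(a) = \left( \mathfrak{J}(a_1/U, \ldots, a_D/U^D) \, \mathfrak{S}(a) + o(1) \right) U^{s-D(D+1)/2} . \]
Here $\mathfrak{J}$ is the density of the image of Lebesgue measure on the real cube $[0,1]^s$ under $(\pi_1,\ldots,\pi_D)$. It is bounded and continuous, since its Fourier transform is integrable. The singular series $\mathfrak{S}$ is $1$ plus an absolutely convergent linear combination of nontrivial characters of $\ZZ^D$ of finite order.
\end{theorem}

\section{Sets of integers with prescribed symmetric functions} \label{sec integers}

We need a form of Theorem~\ref{HK} in which the integers are distinct and lie in a given range.

\begin{prop} \label{integer sets}
Let $D \geq 3$ and $s \geq D(D+1)+2$. There are a positive integer $Q$ and a vector $\eta \in \ZZ^D$ with the following property.

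Let $y$ be a positive integer, and let $\Xi$ be a set of $s$ distinct positive real numbers with sum $\delta$. Let $L$ tend to infinity through multiples of $Q$, and suppose that $h(L) \in \ZZ^D$ satisfies
\[ h(L) \equiv \eta \bmod Q \quad \mbox{and} \quad L^{-j} h(L)_j \to h_j(y+\Xi) \ \mbox{ for } 1 \leq j \leq D. \]
Then, for large $L$, there is a set $G$ of $s$ distinct integers between $yL$ and $(y+2\delta)L$ such that $h_j(G) = h(L)_j$ for $1 \leq j \leq D$.
\end{prop}

\begin{proof}
The real function $\mathfrak{S}$ is uniformly within $1/2$ of a periodic function with mean $1$. So there is a residue class $b$, modulo some $Q$, on which $\mathfrak{S} \geq 1/2$.

Suppose that $a = a(L)$ lies in this class and that $L^{-j} a_j \to \pi_j(\Xi)$. We claim that, for large $L$, there are $s$ distinct nonnegative integers with power sums $a$. We have $U/L \to \delta$. The point $\Xi/\delta$ lies in the open cube and has distinct coordinates, so the power sum map is a submersion there. Hence $\mathfrak{J}$ is positive at its image, and $N_s(a) \gg L^{s-D(D+1)/2}$. On the other hand, Theorem~\ref{HK} gives $N_{s-2}(a') \ll L^{s-2-D(D+1)/2}$ whenever $a'_1 \leq a_1$. (If $N_{s-2}(a') \neq 0$, then $a'_1 \leq a'_j \leq (a'_1)^j$, so either all the $a'_j$ are large or all are bounded.) A repeated coordinate has $O(L)$ possible values, so only $O(L^{s-1-D(D+1)/2})$ solutions have one. This proves the claim.

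In particular, some set of integers has power sums in the class $b$. Let $\eta$ be the value of $(h_1,\ldots,h_D)$ on one such set.

Now let $h(L)$ be as in the statement. By Newton's identities, $\pi_j$ is a weighted homogeneous polynomial in $h_1,\ldots,h_j$ with integer coefficients. Let $\pi_j(L)$ be its value at $h(L)$, put $\pi_0(L) = s$, and set
\[ a_j = \sum_{i=0}^j \binom{j}{i} (-yL)^{j-i} \pi_i(L) . \]
Then $a \equiv b \bmod Q$ and $L^{-j} a_j \to \pi_j(\Xi)$. The claim gives $s$ distinct integers between $0$ and $a_1 \leq 2 \delta L$ with power sums $a$. After adding $yL$ to each of them, the power sums are the $\pi_j(L)$, so the complete symmetric functions are the $h(L)_j$.
\end{proof}

\section{Matrices from interpolation} \label{sec matrices}

Throughout this section, fix positive integers $p$, $m$ and $K$, and a subset $C \subset [0,p)$ whose distinct elements differ by at least $m$. Thus the sums $j+c$, for $0 \leq j<m$ and $c \in C$, are all different. Put
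\[ d = K(p+m-1), \qquad D = \max(3, d+p+m-1), \qquad s = D(D+1)+2 . \]

Let $G$ be a set of $s$ real numbers and let $0 \leq c<p$. For a polynomial $f(t)$, define $\lambda_{G,c}(f)$ to be the coefficient of $t^{s-1-c}$ in the remainder of $f$ modulo $\prod_{a \in G} (t-a)$. When $G \subset [0,n]$ consists of integers, Lagrange interpolation lets us regard $\lambda_{G,c}$ as an element of $P$ supported on $G$. For a vector $v = (v_0,\ldots,v_{p-1})$, set $\lambda_G[v] = \sum v_c \lambda_{G,c}$.

\begin{lemma} \label{interpolation}
\begin{enumerate}
\item For $G \subset [0,n]$, the map $v \mapsto \lambda_G[v]$ is an isomorphism from $R^p$ onto the elements of $R^G$ which annihilate $\QQ[t]_{<s-p}$. We have $\langle \lambda_G[v], t^{s-1-c} \rangle = v_c$.
\item For $b \geq 1$, the number $\lambda_{G,c}(t^{s-1+b})$ is $h_{b+c}(G)$ plus an integer polynomial in $h_1(G),\ldots,h_{b+c-1}(G)$, of weighted degree $b+c$.
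\item As all the elements of $G$ tend to $y$, the number $\lambda_{G,c}(f)$ has a limit whose derivative in $y$ is $\gamma_c \, y^c f^{(s)}(y)$. Here $\gamma_c = (-1)^c/(c!\,(s-1-c)!)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairing between $R^G$ and $R[t]_{<s}$ is perfect, which gives (1). For (2), the quotient of $t^{s-1+b}$ by $\prod (t-a)$ is $\sum_{i<b} h_i t^{b-1-i}$. So the coefficient in question is $\sum_{i=0}^c (-1)^i \sigma_i h_{b+c-i}$, where the elementary symmetric function $\sigma_i$ is an integer polynomial in $h_1,\ldots,h_i$. In (3), the remainder tends to the Taylor polynomial of $f$ at $y$, whose derivative in $y$ is $f^{(s)}(y) (t-y)^{s-1}/(s-1)!$.
\end{proof}

A \newword{configuration} consists of positive integers $b_1,\ldots,b_d$ and $s$-element sets $G_0,\ldots,G_K$ of positive integers, subject to the following condition. Let $B_l = [b_l,b_l+s]$ and let $J_i$ be the hull of $G_i$. Then all the intervals $B_l$ and $J_i$ are disjoint, and $J_0,\ldots,J_K$ occur from left to right.

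Given a configuration, put
\[ \omega(t) = \prod_{l=1}^d (t-b_l), \qquad w_l = x^{b_l}(x-1)^s, \qquad \kappa_j = \frac{(s+d+j)!}{(d+j)!} . \]
For $0 \leq j<m$, let $f_j$ be the unique polynomial divisible by $t^s$ with
\begin{equation} \label{eq fj}
\Delta^s f_j = \kappa_j \, t^j \omega .
\end{equation}
It is monic of degree $s+d+j$. The reason for introducing the $f_j$ is the next lemma.

\begin{lemma} \label{elimination}
Let $V$ have a basis consisting of $w_1,\ldots,w_d$ and some further vectors $u_i$, and let $0 \leq j \leq m$. Then $\rk_{s+d+j} V \leq d+\rho$ if and only if the matrix pairing the $u_i$ with $1,t,\ldots,t^{s-1},f_0,\ldots,f_{j-1}$ has rank at most $\rho$.
\end{lemma}

\begin{proof}
The listed polynomials, together with $t^s,\ldots,t^{s+d-1}$, are a basis of $\QQ[t]_{<s+d+j}$. By~\eqref{eq adjoint}, we have $\langle w_l,f \rangle = (\Delta^s f)(b_l)$. So the $w_l$ annihilate the listed polynomials. Their pairing with $t^s,\ldots,t^{s+d-1}$ is invertible, because $\Delta^s$ takes these to a basis of $\QQ[t]_{<d}$.
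\end{proof}

For $1 \leq i \leq K$, define an $m \times p$ matrix $\Phi_i$ by
\[ \Phi_i(j,c) = \lambda_{G_i,c}(f_j) - \lambda_{G_0,c}(f_j), \qquad 0 \leq j<m, \quad 0 \leq c<p . \]
The main result of this section is that the $\Phi_i$ can be made to approximate any Hankel matrices, while certain of their entries are prescribed exactly.

\begin{prop} \label{main construction}
Let $\mu_{i,\nu}$ be real numbers, for $1 \leq i \leq K$ and $0 \leq \nu \leq p+m-2$. Let $\epsilon>0$ and $q \geq 1$. Call a triple $(i,j,c)$ \newword{free} if $c \in C$ and $\mu_{i,j+c}=0$. For each free triple, let $y_{ijc}$ be an affine linear function of $q$ variables with integer coefficients.

Then there are a positive integer $Q'$ and a configuration, lying entirely to the right of $s+q$, such that:
\begin{enumerate}
\item For every free triple, $\Phi_i(j,c) = Q' \, y_{ijc}\left( \omega(0),\ldots,\omega(q-1) \right)$.
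\item For some nonzero real numbers $\beta_j$ and $\beta'_c$, we have $|\beta_j \beta'_c \Phi_i(j,c) - \mu_{i,j+c}|<\epsilon$ for all $i$, $j$ and $c$.
\end{enumerate}
\end{prop}

\begin{proof}
We first solve a continuous version of the problem. For a real polynomial $\omega$ of degree at most $d$, let $f_j^{\omega}$ be the polynomial divisible by $t^s$ whose $s$th derivative is $\kappa_j t^j \omega$. Fix a set $\Xi$ of $s$ distinct positive real numbers with sum $1$, and put $\Xi_i = i+1+\delta \Xi$ for $0 \leq i \leq K$. Define
\[ \Psi_i(j,c) = \frac{\lambda_{\Xi_i,c}(f_j^{\omega}) - \lambda_{\Xi_0,c}(f_j^{\omega})}{\kappa_j \gamma_c} . \]
This is linear in $\omega$ and polynomial in $\delta$. By Lemma~\ref{interpolation}(3), its value at $\delta=0$ is $\int_1^{i+1} t^{j+c} \omega(t) \, dt$.

For each $\nu$ between $0$ and $p+m-2$, select one pair $(j,c)$ with $j+c=\nu$. By the hypothesis on $C$, we can do this so that every pair with $c \in C$ is selected. Consider the equations
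\begin{equation} \label{eq real system}
\Psi_i(j,c) = \theta \, \mu_{i,j+c} \qquad \mbox{for } 1 \leq i \leq K \mbox{ and } (j,c) \mbox{ selected}.
\end{equation}
These are $d$ linear equations for the $d$ lower coefficients of a monic polynomial $\omega$ of degree $d$.

When $\delta=\theta=0$, they say that $\omega$ is orthogonal to all polynomials of degree less than $p+m-1$ on each of the real intervals $(1,2),\ldots,(K,K+1)$. A nonzero polynomial with this property changes sign at least $p+m-1$ times in each interval. So no nonzero polynomial of degree less than $d$ has the property, and the system is nonsingular. Moreover, its solution has $d$ simple real roots, which lie between $1$ and $K+1$ and are not integers.

Fix $\theta>0$ small enough that this statement about the roots remains true for $\delta=0$. At $\delta=0$, the equality in~\eqref{eq real system} then holds for all pairs $(j,c)$, selected or not. Now fix $\delta>0$ so small that~\eqref{eq real system} has a solution $\omega_{\infty}$ with two properties. First, its roots $\xi_1,\ldots,\xi_d$ are real, distinct, greater than $1$, and outside the real intervals $[i+1,i+1+2\delta]$. Second,
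\begin{equation} \label{eq approx}
|\theta^{-1} \Psi_i(j,c) - \mu_{i,j+c}| < \epsilon \quad \mbox{for all } i,j,c .
\end{equation}
Note that $\Psi_i(j,c)$ is exactly zero for every free triple. Abbreviate $f_j^{\omega_{\infty}}$ to $f_j^{\infty}$.

We now pass to integers. Take $Q$ and $\eta$ from Proposition~\ref{integer sets}, and let $L$ tend to infinity through multiples of $Q$. Set $b_l = \lfloor L \xi_l \rfloor$, and define $\omega$ and $f_j$ from these $b_l$. Then $L^{-d} \omega(Lt) \to \omega_{\infty}(t)$. Since the rescaled difference operator tends to the derivative, we also have
\begin{equation} \label{eq limit}
L^{-(s+d+j)} f_j(Lt) \to f_j^{\infty}(t) .
\end{equation}
The coefficients of $f_j$ are fixed rational linear combinations of those of $\omega$. So there is a positive integer $B$, independent of $L$, with $B f_j \in \ZZ[t]$ for all $j$.

Put $a(j,c) = d+1+j+c$, which is at most $D$. By Lemma~\ref{interpolation}(2), we have $\lambda_{G,c}(f_j) = \Lambda_{jc}(h_1(G),h_2(G),\ldots)$ for a polynomial of the form
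\[ \Lambda_{jc} = h_{a(j,c)} + B^{-1} E_{jc}(h_1,\ldots,h_{a(j,c)-1}), \]
where $E_{jc}$ has integer coefficients depending on $L$. By~\eqref{eq limit} and homogeneity, the polynomial $L^{-a(j,c)} \Lambda_{jc}(Lh_1,L^2h_2,\ldots)$ converges to the analogous polynomial $\Lambda^{\infty}_{jc}$ for $f_j^{\infty}$.

Let $Q' = QB^D$. We choose vectors $h^0,\ldots,h^K \in \ZZ^D$ one coordinate at a time. At the $a$th coordinate there are two cases, and we treat $i=0$ first.

If there is no free triple $(i,j,c)$ with $a(j,c)=a$, choose $h^i_a \equiv \eta_a \bmod Q'$ within distance $Q'$ of $L^a h_a(\Xi_i)$. This case includes $i=0$.

If there is such a triple, it is unique, and we define $h^i_a$ by solving
\begin{equation} \label{eq exact}
\Lambda_{jc}(h^i) - \Lambda_{jc}(h^0) = Q' \, y_{ijc}\left( \omega(0),\ldots,\omega(q-1) \right) .
\end{equation}

We claim that
\[ h^i_a \equiv \eta_a \bmod QB^{D-a} \qquad \mbox{and} \qquad L^{-a} h^i_a \to h_a(\Xi_i) . \]
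Only the second case needs proof, and we use induction on $a$. The earlier coordinates of $h^i$ and $h^0$ agree modulo $QB^{D-a+1}$. So $B^{-1}(E_{jc}(h^i) - E_{jc}(h^0))$ is an integer divisible by $QB^{D-a}$, which gives the congruence. For the limit, divide~\eqref{eq exact} by $L^a$. The right side tends to $0$, since $\omega(0),\ldots,\omega(q-1)$ are $O(L^d)$ and $a>d$. Hence $L^{-a}h^i_a$ converges to the unique value of $h_a$ which solves
\[ \Lambda^{\infty}_{jc}\left( h_1(\Xi_i),\ldots,h_{a-1}(\Xi_i),h_a \right) = \Lambda^{\infty}_{jc}\left( h_1(\Xi_0),\ldots,h_a(\Xi_0) \right). \]
That value is $h_a(\Xi_i)$, because $\Psi_i(j,c)=0$. This proves the claim.

By Proposition~\ref{integer sets}, for large $L$ there are $s$-element sets $G_i$ of integers between $(i+1)L$ and $(i+1+2\delta)L$ with $h_a(G_i) = h^i_a$ for $a \leq D$. By the position of the $\xi_l$, these sets and the $b_l$ form a configuration to the right of $s+q$ once $L$ is large. Equation~\eqref{eq exact} is assertion (1). Finally, $L^{-a(j,c)} \Phi_i(j,c) \to \kappa_j \gamma_c \Psi_i(j,c)$ for all $i$, $j$ and $c$. So~\eqref{eq approx} gives assertion (2) for large $L$, with $\beta_j = L^{-d-1-j}/(\theta \kappa_j)$ and $\beta'_c = L^{-c}/\gamma_c$.
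\end{proof}

\section{Two-step flags} \label{sec two step}

In this section we prove Theorem~\ref{thm two step}. By Lemma~\ref{determinantal}, we may assume that
\[ \cX = \{ v \in \PP^{g-1} : \rank (X_1v,\ldots,X_kv) \leq 1 \} \]
for some $e \times g$ integer matrices $X_i$. Proposition~\ref{main construction} only gives exact control of the columns indexed by $C$. So we will use some additional matrices to force $v$ to be supported on $C$. Set
\[ k' = 2(g-1), \quad m_1 = 1+k'g+e, \quad m = 2m_1, \quad K = k+k', \]
\[ p = (g-1)(m+1)+1, \qquad C = \{ 0, \ m+1, \ \ldots, \ (g-1)(m+1) \} . \]
We identify $\QQ^g$ with the coordinate subspace $\QQ^C$ of $\QQ^p$.

\begin{lemma} \label{gadget}
There is a configuration with these parameters such that $\cX$ is the subscheme of $\PP^{p-1}$ defined by the following two conditions:
\begin{enumerate}
\item The first $m_1$ coordinates of $\Phi_i v$ vanish, for $1 \leq i \leq K$.
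\item $\rank (\Phi_1v,\ldots,\Phi_Kv) \leq k'+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of $C$ in $[0,p)$ is a disjoint union of $k'$ intervals with $m_1$ elements each. Call their right endpoints $\nu_{k+1},\ldots,\nu_K$. Put $\mu_{i,\nu_i}=1$ for $i>k$, and let all other $\mu_{i,\nu}$ be zero. Each $\nu_i$ is congruent to $m_1$ or to $m$ modulo $m+1$. So every triple $(i,j,c)$ with $c \in C$ is free, except possibly when $i>k$ and $j=m_1$.

Divide the $m$ rows into blocks of sizes $m_1$, $1$, $k'g$ and $e$. For $i>k$, let $\iota_i : \QQ^g \to (\QQ^g)^{k'}$ be the inclusion of summand number $i-k$. Apply Proposition~\ref{main construction} with $\epsilon = 1/p$ and constant functions $y_{ijc}$, so that
\[ \Phi_i|_{\QQ^C} = Q' \begin{pmatrix} 0 \\ 0 \\ 0 \\ X_i \end{pmatrix} \mbox{ for } i \leq k, \qquad \Phi_i|_{\QQ^C} = Q' \begin{pmatrix} 0 \\ \ast \\ \iota_i \\ 0 \end{pmatrix} \mbox{ for } i>k . \]

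Condition (1) holds on $\QQ^C$. Consider the square matrix with entries $\Phi_i(j,c)$, whose rows are indexed by the pairs $(i,j)$ with $i>k$ and $j<m_1$, and whose columns are indexed by $c \notin C$. The corresponding matrix of numbers $\mu_{i,j+c}$ is a permutation matrix of size less than $p$. After rescaling rows and columns, our matrix differs from that one by less than $1/p$ in each entry, so it is invertible. Therefore (1) says exactly that $v$ is supported on $C$.

Let $v$ be unimodular and supported on $C$. In the third block of rows of $(\Phi_1v,\ldots,\Phi_Kv)$, the first $k$ columns vanish, and the last $k'$ columns contain an invertible $k' \times k'$ minor. Row operations clear the rest of those last $k'$ columns without changing the first $k$. So (2) is equivalent to $\rank (X_1v,\ldots,X_kv) \leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm two step}]
Take the configuration of Lemma~\ref{gadget}. Let $Z = \bigcup_i (J_i \setminus G_i)$ and $\zeta = |Z|$. At $0$ and $\infty$, we require $V_1$ and $V_2$ to be of types
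\[ \cJ_1 = \{ \{a\} : a \in Z \} \cup \{ B_1,\ldots,B_d \}, \qquad \cJ_2 = \cJ_1 \cup \{ J_0,\ldots,J_K \} . \]
The endpoints of $J_i$ belong to $G_i$, so the endpoints in $\cJ_2$ are distinct as required. Write $N = \zeta+s+d$. At $1$, we require $V_1$ and $V_2$ to obey
\begin{align*}
A_1 &= [0,\zeta) \cup [\zeta+s,N), \\
A_2 &= A_1 \cup \{ \zeta+s-p \} \cup [N+m_1,\ N+m_1+k'+1) \cup [N+m,\ N+m+k-1) .
\end{align*}
These unions are disjoint, since $p \leq s$ and $k'+1 \leq m_1$. We have $|A_1| = |\cJ_1| = \zeta+d$ and $|A_2| = |\cJ_2| = \zeta+d+K+1$. Choose $n$ larger than every integer mentioned so far. We have now defined three Schubert conditions on a two-step flag variety. By Lemma~\ref{runs}, the condition at $1$ amounts to
\begin{gather}
\rk_{\zeta+s} V_1 \leq \zeta, \label{eq c0} \\
\rk_{\zeta+s-p} V_2 \leq \zeta, \qquad \rk_{\zeta+s} V_2 \leq \zeta+1, \label{eq c1} \\
\rk_{N+m_1} V_2 \leq \zeta+d+1, \qquad \rk_{N+m} V_2 \leq \zeta+d+k'+2 . \label{eq c2}
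\end{gather}

We first remove the set $Z$ from the problem. Let $\Pi(t) = \prod_{a \in Z}(t-a)$ and define $\Theta : P \to P$ by $\Theta x^a = \Pi(a) x^a$. Then $\langle \Theta u,f \rangle = \langle u,\Pi f \rangle$, and $\Theta$ is invertible on the polynomials supported off $Z$. We have $\QQ[t]_{<\zeta+j} = \QQ[t]_{<\zeta} \oplus \Pi \cdot \QQ[t]_{<j}$. The module $R^Z$ pairs perfectly with the first summand and annihilates the second. So, if $V'$ is supported off $Z$, then
\begin{equation} \label{eq remove Z}
\rk_{\zeta+j} (R^Z \oplus V') \leq \zeta+\rho \quad \Longleftrightarrow \quad \rk_j (\Theta V') \leq \rho .
\end{equation}

By Lemma~\ref{splitting}, the space $V_1$ is of type $\cJ_1$ exactly when it is the sum of $R^Z$ and one line supported on each $B_l$. By~\eqref{eq remove Z}, condition~\eqref{eq c0} says that $\Theta$ carries these lines to multiples of $(x-1)^s$. Since $B_l$ consists of $s+1$ consecutive integers, the $l$th line is spanned by $\Theta^{-1} w_l$. Thus $V_1$ is uniquely determined.

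Apply Lemma~\ref{splitting} to $V_2$, partitioning $[0,n]$ into the $B_l$, the $J_i$ and singletons. The summand $V_2 \cap R^{J_i}$ contains $R^{J_i \setminus G_i}$ and has rank one larger. So the spaces $V_2 \supset V_1$ of type $\cJ_2$ are exactly the sums
\[ V_2 = V_1 \oplus \ell_0 \oplus \cdots \oplus \ell_K, \]
where $\ell_i$ is a line supported on $G_i$. By~\eqref{eq remove Z} and Lemma~\ref{interpolation}(1), the first condition in~\eqref{eq c1} says that $\Theta \ell_i$ is spanned by $\lambda_{G_i}[v_i]$ for some unimodular $v_i \in R^p$. The second says that the $v_i$ are proportional. We rescale them to a common value $v$. Hence the conditions imposed so far cut out a copy of $\PP^{p-1}$ in the flag variety.

It remains to interpret~\eqref{eq c2}. By~\eqref{eq remove Z} and Lemma~\ref{elimination}, we must pair the $\lambda_{G_i}[v]$ with $t^{s-1},\ldots,t^{s-p}$ and with $f_0,\ldots,f_{m-1}$. After subtracting the column for $i=0$ from the others, the resulting matrix is
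\[ \begin{pmatrix} v & 0 & \cdots & 0 \\ \ast & \Phi_1 v & \cdots & \Phi_K v \end{pmatrix} . \]
Condition~\eqref{eq c2} says that its first $p+m_1$ rows have rank at most $1$, and that the whole matrix has rank at most $k'+2$. As $v$ is unimodular, these are the two conditions of Lemma~\ref{gadget}. So the Schubert intersection is $\cX$.
\end{proof}

\section{Families over $\Mzero{r}$} \label{sec families}

We now allow more steps. This lets us take $p=1$, so that every entry of the $\Phi_i$ can be prescribed. The points $z_4,\ldots,z_r$ will enter through the single polynomial
\[ u_z = \prod_{j=4}^r (x-z_j)^{j-3} . \]
Let $q-1$ be its degree, and let $T = \QQ[x]_{<q}$. For $r=3$, we have $u_z=1$ and $q=1$.

\begin{lemma} \label{immersion}
The map $z \mapsto u_z$ identifies $\Mzero{r}$ with a locally closed subscheme of $\PP(T)$.
\end{lemma}

\begin{proof}
The same formula defines a map from $\mathbb{A}^{r-3}$ to the affine space of monic polynomials of degree $q-1$. It is finite, since each $z_j$ is a root of $u_z$. If $z \in \Mzero{r}$ and $u_{z'} = u_z$, then $z'$ is a permutation of $z$, and comparing multiplicities gives $z'=z$. So $\Mzero{r}$ is finite over the complement of the image of $\mathbb{A}^{r-3} \setminus \Mzero{r}$, and the map is injective on geometric points. It is also injective on tangent vectors, because $du_z/u_z = -\sum (j-3) \, dz_j/(x-z_j)$. It is therefore a closed immersion into that complement.
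\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm families}]
Since $\Mzero{r}$ is affine, $\cX$ is a closed subscheme of some $\Mzero{r} \times \PP(T')$. Using Lemma~\ref{immersion}, take its scheme theoretic closure in $\PP(T) \times \PP(T')$, and apply Lemma~\ref{determinantal}. We obtain
\begin{equation} \label{eq family}
\cX \cong \left\{ (z,v) \in \Mzero{r} \times \PP^{g-1} : Y_i v \in \mathrm{Span}(u_z), \ \rank (X_1v,\ldots,X_kv) \leq 1 \right\} .
\end{equation}
Put $X_0=0$ and $Y_0=0$.

We will use a configuration with
\[ p=1, \qquad C=\{0\}, \qquad m = q+g-1+e, \qquad K = \max\left( g(k+1), \ m+k \right) . \]
Write $\lambda_i$ for $\lambda_{G_i,0}$. For $u \in P$, set
\[ \phi(u) = \left( \langle u,t^{s-1} \rangle, \langle u,f_0 \rangle, \ldots, \langle u,f_{m-1} \rangle \right) \in \QQ^{1+m}, \]
and call the standard basis of this space $\varepsilon_{-1},\varepsilon_0,\ldots,\varepsilon_{m-1}$. Let $E \cong \QQ^e$ be the span of the last $e$ basis vectors, and regard the $X_i$ as maps to $E$. Each $\phi(\lambda_i)$ has $\varepsilon_{-1}$-coordinate $1$, and $\phi(\lambda_i) - \phi(\lambda_0)$ is the single column of $\Phi_i$.

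Define $\psi : T \to \QQ^{1+m}$ by $\psi(\tau) = \phi((x-1)^s \tau)$. By~\eqref{eq adjoint} and~\eqref{eq fj},
\begin{equation} \label{eq psi}
\psi(x^a) = \omega(a) \sum_{j=0}^{m-1} \kappa_j a^j \varepsilon_j \qquad \mbox{for } 0 \leq a<q .
\end{equation}
Let $\be_0,\ldots,\be_{g-1}$ be the standard basis of $\QQ^g$. Define $\alpha : \QQ^g \to \QQ^{1+m}$ by $\alpha(\be_0) = \phi(\lambda_0)$ and $\alpha(\be_a) = \phi(\lambda_0) + Q' \varepsilon_{q+a-1}$ for $a \geq 1$. Apply Proposition~\ref{main construction} with all $\mu_{i,\nu}=0$, so that every triple is free. In view of~\eqref{eq psi}, we can choose the configuration and $Q'$ so that
\begin{equation} \label{eq prescribed}
\phi(\lambda_{gi+a}) = \alpha(\be_a) + Q' \psi(Y_i \be_a) + Q' X_i \be_a \qquad \mbox{for } 0 \leq i \leq k, \ 0 \leq a<g .
\end{equation}
The numbers $\omega(0),\ldots,\omega(q-1)$ are nonzero. So, by Vandermonde's determinant, $\psi(T)$ projects isomorphically onto the span of $\varepsilon_0,\ldots,\varepsilon_{q-1}$. It follows that $\alpha$ and $\psi$ are injective and
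\begin{equation} \label{eq direct}
\QQ^{1+m} = \alpha(\QQ^g) \oplus \psi(T) \oplus E .
\end{equation}

We now give the Schubert conditions. Let $I = [0,s+q)$, which lies to the left of the configuration. For $0 \leq i \leq k$, let $H_i$ be the hull of $G_{gi} \cup \cdots \cup G_{gi+g-1}$. Let $S$ be the union of $I$, the $B_l$ and the $G_i$, and take $n > \max S$. We require $V_{\nu}$ to be of type $\cJ_{\nu}$, and to obey $A_{\nu}$ at $1$, according to the following table, in which $N = s+d$.
\[ \begin{array}{c|l|l}
\nu & \cJ_{\nu} & A_{\nu} \\ \hline
1 & I & \{ s \} \\
2 & I, B_1,\ldots,B_d & [s,N] \\
3 & I, B_1,\ldots,B_d, H_0,\ldots,H_k & [s-1,N] \cup \{ N+m-e \} \cup [N+m,N+m+k-1) \\
4 & I, B_1,\ldots,B_d, J_0,\ldots,J_K & [s-1,N+K] \\
5 & \{a\} \mbox{ for } a \in S & [0,|S|)
\end{array} \]
At $z_j$, for $j \geq 4$, we require $V_1$ to obey $\{ j-3 \}$, and we require the other $V_{\nu}$ to obey $[0,\dim V_{\nu})$, which is no condition. In each row $|A_{\nu}| = |\cJ_{\nu}|$. The $A_{\nu}$ are nested, as are the sets of left endpoints and the sets of right endpoints of the $\cJ_{\nu}$. The sets at $z_j$ are nested because $j-3<q \leq d$. So these are Schubert conditions on a five-step flag variety.

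Fix an $R$-point $z$ of $\Mzero{r}$. We determine the flags which obey these conditions, using Lemmas~\ref{runs} and~\ref{splitting} throughout.

First, $V_5 = R^S$. The line $V_1$ is supported on $I$, and is divisible by $(x-1)^s$ and by each $(x-z_j)^{j-3}$. These polynomials are pairwise comaximal, so $V_1$ is spanned by $(x-1)^s u_z$. The space $V_2$ is the sum of $V_1$ and a line in each $R^{B_l}$, and it lies in $F^s(1)$. So these lines are spanned by the $w_l$. The space $V_4$ is the sum of $V_2$ and a line in each $R^{J_i} \cap V_5 = R^{G_i}$, and it lies in $F^{s-1}(1)$. By Lemma~\ref{interpolation}(1), these lines are spanned by the $\lambda_i$. Conversely, these four spaces obey all of their conditions.

Only $V_3$ can vary. Each $B_l$ is either contained in $H_i$ or disjoint from it. So the spaces of type $\cJ_3$ between $V_2$ and $V_4$ are those obtained by adjoining to $V_2$ vectors
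\[ \sum_{a=0}^{g-1} (v_i)_a \, \lambda_{gi+a} \qquad (0 \leq i \leq k), \]
with each $v_i \in R^g$ unimodular. The remaining conditions are $\rk_{N+m-e} V_3 \leq d+2$ and $\rk_{N+m} V_3 \leq d+3$. By Lemma~\ref{elimination} and~\eqref{eq prescribed}, they say that the vectors
\[ \psi(u_z), \qquad \alpha(v_0), \qquad \alpha(v_i) + Q' \psi(Y_i v_i) + Q' X_i v_i \quad (1 \leq i \leq k) \]
have rank at most $2$ modulo $E$, and rank at most $3$ in all.

By~\eqref{eq direct}, the first two vectors span a summand of rank $2$ modulo $E$. The first condition says that the others lie in this summand modulo $E$. That is, the $v_i$ can be rescaled to a common value $v$, and $Y_i v \in \mathrm{Span}(u_z)$ for all $i$. Given this, subtracting multiples of the first two vectors turns the second condition into $\rank (X_1v,\ldots,X_kv) \leq 1$.

The assignment $(z,v) \mapsto (z,V_{\bullet})$ is a closed immersion of $\Mzero{r} \times \PP^{g-1}$ into $\Mzero{r} \times \Fl$. We have shown that $\cS(\bA^{\bullet})$ is the image of the subscheme~\eqref{eq family}.
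\end{proof}

\subsection{Transverse problems}

For $r=3$, the construction above applies to any integer matrices $X_1,\ldots,X_k$ of size $e \times g$, with $Y_i=0$. It produces the locus $\rank (X_1v,\ldots,X_kv) \leq 1$ in $\PP^{g-1}$. We check that it also preserves the expected dimension of that locus.

\begin{prop} \label{expected}
For $r=3$, the dimension of the flag variety, minus the codimensions of the three Schubert conditions above, is $(g-1) - (k-1)(e-1)$.
\end{prop}

\begin{proof}
Build the flag by choosing successively $V_5 \subset P$, then $V_4 \subset V_5$, then $V_2 \subset V_4$, then $V_1 \subset V_2$, and finally $V_3/V_2 \subset V_4/V_2$. The dimension of the flag variety is the sum of the dimensions of these five Grassmannians. The pairs counted by each codimension are partitioned among the five stages in the same way. At each stage, the conditions at $0$ and $\infty$ leave a product of projective spaces. Its dimension, and the codimension of the condition at $1$, are as follows. We use that $q=1$ and $m=g+e$.
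\[ \begin{array}{l|l|l}
\mbox{stage} & \mbox{dimension after $0$ and $\infty$} & \mbox{codimension at $1$} \\ \hline
V_5 \subset P & 0 & 0 \\
V_4 \subset V_5 & (d+1)s + (K+1)(s-1) & (d+K+2)(s-1) \\
V_2 \subset V_4 & 0 & d+1 \\
V_1 \subset V_2 & 0 & 0 \\
V_3/V_2 \subset V_4/V_2 & (k+1)(g-1) & (g-1) + (k-1)(g+e-2)
\end{array} \]
For the last entry, number the elements of $A_4 \setminus A_2$ from $0$. Then $A_3 \setminus A_2$ occupies positions $0$, $g$ and $g+e,\ldots,g+e+k-2$. The second row contributes $d+1$, which the third row cancels. The last row contributes $(g-1)-(k-1)(e-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm fields}]
Write $\mathbb{K} = \QQ[t]/(\chi)$, with $\chi \in \ZZ[t]$ monic of degree $g$. Take $k=2$ and $e=g$. Let $X_1$ be the identity, and let $X_2$ be the companion matrix of $\chi$, arranged so that $(X_2 v)_a = v_{a+1}$ for $a<g-1$. For unimodular $v$, the condition $\rank (v,X_2v) \leq 1$ says that $X_2v = tv$ for some $t \in R$. This holds exactly when $v$ is proportional to $(1,t,\ldots,t^{g-1})$ and $\chi(t)=0$. So the Schubert intersection is $\Spec \mathbb{K}$.

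By Proposition~\ref{expected}, the three codimensions sum to $\dim \Fl$. The intersection is reduced and finite, so at each of its points the three Zariski tangent spaces meet in $0$. This forces each Schubert variety to be smooth there, and the intersection to be transverse.
\end{proof}

\end{document}
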